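\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\kket}[1]{|#1\rangle\!\rangle}
\newcommand{\bbra}[1]{\langle\!\langle #1|}

\title{Boosted black holes and global charge violating amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wormhole estimate gives $e^{-S(E)}$ for the probability that a spherical shell in AdS turns into a shell of different global charge. We show that the undamped center of mass motion of the black hole changes this exponent, and we compute the late time probability with its prefactor. For an exactly solvable shell, the spherical wormhole is unstable precisely when its Euclidean time is negative. A lighter, boosted black hole then dominates, and the probability falls only as a power of the energy. Projecting onto conformal primaries restores $e^{-S}$, for higher partial waves as well.
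\end{abstract}

\section{Introduction}

Quantum gravity is believed to have no exact global symmetries \cite{BS,HO}. One measure of their violation is an exclusive process at an energy $E$ large enough to make a black hole. Counting states suggests that its probability is
\begin{equation}\label{old}
\mathcal P\sim e^{-S(E)},
\end{equation}
where $S$ is the black hole entropy \cite{GS,GP}. Bah, Chen and Maldacena \cite{BCM} obtained this estimate from a wormhole, for a spherical shell $A$ in AdS that turns into a shell $B$ of different global charge.

Their geometry contains a region of negative Euclidean time, which enhances any fluctuation that takes energy away from the black hole. They argued that a long Lorentzian evolution removes this problem, because the fluctuations are quasinormal modes and decay. They left open the prefactor and the higher partial waves. The decay was analyzed further in \cite{CIV}, and a similar competition between enhancement and decay appears in \cite{SY}. A prefactor has been computed in a random matrix model without gravity \cite{Dutta}. Non-spherical deformations of real Euclidean shell wormholes in AdS$_3$ were studied in \cite{CP}.

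There is, however, a mode that never decays. The center of mass of a black hole oscillates in AdS with frequency exactly one \cite{FMS}. In this paper we include this mode and find that it changes the exponent. The shell can put most of its energy into the motion of a much lighter black hole, and only the entropy of that black hole suppresses the charge violation.

\subsection{The observable and the results}

We work in AdS$_{d+1}$ with unit radius, $d\ge3$, and Newton constant $G$. Let $|A\rangle$ and $|B\rangle$ be the states created by the two shell operators. Up to normalization, the observable of \cite{BCM} is
\begin{equation}\label{amp}
\mathcal A(t)=\frac{\Delta E}{\sqrt\pi}\int dt'\,e^{iE(t'-t)-\Delta E^2(t'-t)^2}\langle B|e^{-iHt'}|A\rangle=\langle B|W|A\rangle ,
\end{equation}
where
\begin{equation}
W=\nu(H)\,e^{-iHt},\qquad \nu(\epsilon)=e^{-(\epsilon-E)^2/4\Delta E^2}.
\end{equation}
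The transition probability between the normalized states $\nu^{1/2}|A\rangle$ and $\nu^{1/2}|B\rangle$ is
\begin{equation}\label{prob}
\mathcal P=\frac{\overline{|\mathcal A|^2}}{Z_AZ_B},\qquad Z_A=\langle A|\nu(H)|A\rangle .
\end{equation}
The bar is the average computed by the wormhole at late times. We also average $t$ over one AdS period.

We will introduce a shell, of rest mass $m$, for which the center of mass motion can be solved exactly. For two such shells we find
\begin{equation}\label{main}
\mathcal P=\frac{1}{\sqrt{8\pi}\,\Delta E}\sum_{k\ge0}\frac{w_A(k)\,w_B(k)}{\rho(E-2k)} .
\end{equation}
Here $\rho(M)\sim e^{S(M)}$ is the density of scalar primaries, and $w_A(k)$ is the probability that shell $A$ has invariant mass $M=E-2k$. The wormhole of \cite{BCM} corresponds to the term $k=0$. For $1\ll m\ll1/G$ and $E\gg m$ the sum gives
\begin{equation}\label{exponent}
-\log\mathcal P\simeq
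\begin{cases}
S(E), & E<M_*,\\[2pt]
S(M_*)+(m_A+m_B)\log\dfrac{E}{M_*}, & E>M_*,
\end{cases}
\qquad \beta(M_*)M_*=m_A+m_B ,
\end{equation}
where $\beta$ is the inverse temperature. The regime of \cite{BCM}, in which the shell action is negligible compared with $S(E)$, lies far out on the second branch. There $\mathcal P$ is exponentially larger than \eqref{old}. We show that \eqref{old} also fails for the point particle shells used in \cite{BCM}.

These results are derived within the semiclassical gravitational path integral. They use one dynamical assumption, stated in section \ref{sec:late}, which is that of \cite{BCM} with the center of mass mode exempted. We also prove a power law lower bound that uses neither gravity nor this assumption.

In section \ref{sec:shells} we decompose shells into conformal multiplets and prove the bound. In section \ref{sec:wh} we compute the wormhole and find the dominant saddle. Section \ref{sec:disc} discusses what remains open. Two algebraic computations are in the appendices.

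\section{Simple shell states}\label{sec:shells}

\subsection{Energy and invariant mass}

The Hilbert space is a sum of conformal multiplets. Each is labelled by a primary $p$, of dimension $M_p$ and $SO(d)$ representation $R_p$. A state at level $N$ has energy $M_p+N$. In the bulk, $M_p$ is the invariant mass and $N$ is the energy of the center of mass motion. The entropy depends on $M_p$, while the filter $\nu$ fixes only $M_p+N$.

Let $|A_p\rangle$ be the component of $|A\rangle$ in the multiplet $p$. We define
\begin{equation}\label{dens}
\rho_R(M)=\sum_{p:\,R_p=R}\delta(M-M_p),\qquad
\sigma_A(M,R)=\sum_{p:\,R_p=R}\delta(M-M_p)\,|A_p\rangle\langle A_p| ,
\end{equation}
both smoothed in $M$. The second is an operator on one copy of the representation $(M,R)$. Gravity computes these quantities from geometries with a single boundary, namely the black hole and the one shell solution. We write $\rho$ for the scalar case, so that $\log\rho=S$ at leading order.

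\subsection{A solvable shell}\label{sec:solvable}

Let $O$ be a charged scalar of dimension $d-1$. In AdS$_4$ this is a conformally coupled field. We put $n$ quanta in the s-wave at $t=0$,
\begin{equation}\label{shell}
|A\rangle=\frac{1}{\sqrt{n!}}\Big(\int d\hat x\;O(0,\hat x)\Big)^{n}|0\rangle ,\qquad m=n(d-1),
\end{equation}
where $d\hat x$ is the unit-normalized measure on $S^{d-1}$. We call $m$ the rest mass of the shell. The shell $B$ is built in the same way from a field carrying a different global charge.

The integral in \eqref{shell} is invariant under the conformal group $SO(d,1)$ of the sphere. In terms of the usual generators, with $K_a=P_a^\dagger$,
\begin{equation}\label{inv}
J_{ab}|A\rangle=0,\qquad (P_a-K_a)|A\rangle=0 .
\end{equation}
No regulator is needed as long as products of two or more $O$'s contain only operators of dimension above $d-1$. Charge conservation ensures this in the effective theory, and we neglect any violation of it. We call a state obeying \eqref{inv} a conformal shell.

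The solutions of \eqref{inv} are the global Ishibashi states, known from bulk reconstruction and conformal defects \cite{NO,FKN,Ter}. We rederive them in appendix \ref{app:ish}. Only scalar primaries admit a solution, and it is unique, so
\begin{equation}
|A\rangle=\sum_p a_p\kket p,\qquad |B\rangle=\sum_p b_p\kket p .
\end{equation}
The state $\kket p$ has components at the even levels $2k$, with squared norms
\begin{equation}\label{g}
g_k(M)=\frac{(d/2)_k\,(M)_k}{k!\,(M-d/2+1)_k}.
\end{equation}
For $k\ll M$ we have $g_k\simeq(d/2)_k/k!$, and for $k\to\infty$ we have $g_k\propto k^{d-2}$. High levels are therefore not suppressed at all.

Let $s_A(M)$ be the smoothed version of $\sum_p|a_p|^2\delta(M-M_p)$. The distribution of energy in $|A\rangle$, and the distribution of invariant mass at fixed energy, are
\begin{equation}\label{w}
q_A(E)=\sum_k s_A(E-2k)\,g_k(E-2k),\qquad
w_A(k)=\frac{s_A(E-2k)\,g_k(E-2k)}{q_A(E)} .
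\end{equation}
The function $s_A$ is determined by the two point function of the shell,
\begin{equation}\label{G}
\langle A|e^{-\tau H}|A\rangle=\int dM\,s_A(M)\,G_M(\tau),\qquad
G_M(\tau)=\sum_k g_k(M)\,e^{-(M+2k)\tau}.
\end{equation}
Since $\int d\hat x\,(2\cosh\tau-2\cos\theta)^{1-d}=(2\sinh\tau)^{1-d}$, Wick contractions give
\begin{equation}\label{two}
\log\langle A|e^{-\tau H}|A\rangle=-m\log(2\sinh\tau)+O(Gm^2\tau^{d-1}),\qquad \tau\lesssim1 .
\end{equation}
The error term is power counting for interactions of gravitational strength. Each operator is contracted with a partner a distance of order $\tau$ away. There are of order $n^2$ ways to choose two such pairs, and they overlap with probability of order $\tau^{d-1}$. For $Gm\ll1$ the correction is small compared with the leading term.

In appendix \ref{app:free} we invert \eqref{G} in closed form for the leading term of \eqref{two}. At large $m$ the result is
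\begin{equation}\label{tauA}
\tau_A(M)\equiv\partial_M\log s_A=\artanh\frac mM .
\end{equation}
Because $g_k$ is only a power, it follows that, up to logarithms,
\begin{equation}\label{logw}
\log w_A=m\log\frac ME+O\!\left(\frac{m^3}{M^2}\right),\qquad m\ll M=E-2k .
\end{equation}
The cost of lowering the invariant mass is set by $m$, rather than by the entropy.

\subsection{A bound that does not use gravity}\label{sec:bound}

Consider two conformal shells in a single unitary CFT, and in this subsection let the bar in \eqref{prob} be the infinite time average. Suppose that:
\begin{enumerate}
\item[(i)] $\langle A|e^{-\tau H}|A\rangle=O(\tau^{-m_A})$ as $\tau\to0$, as in \eqref{two}, and similarly for $B$;
\item[(ii)] some nontrivial primary $p$ has $a_pb_p\neq0$, and no other primary $p'$ with $a_{p'}b_{p'}\ne0$ has $M_{p'}-M_p\in2\mathbb Z$.
\end{enumerate}
The second condition says that the charge is violated in at least one multiplet whose dimension is generic. We claim that, at fixed $\Delta E$, there is a constant $C>0$ such that
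\begin{equation}\label{bound}
\mathcal P\ \ge\ C\,E^{\,2(d-2)-m_A-m_B}\qquad\text{for all large }E .
\end{equation}

To prove this, write
\begin{equation}\label{exact}
\mathcal A(t)=\sum_p b_p^*a_p\,\mathcal G_{M_p}(t),\qquad
\mathcal G_M(t)=\sum_k g_k(M)\,\nu(M+2k)\,e^{-i(M+2k)t}.
\end{equation}
By Cauchy--Schwarz the double sum converges absolutely. The time average of $|\mathcal A|^2$ is therefore the sum of the squared moduli of the coefficients of the distinct frequencies. Choose $k$ with $|M_p+2k-E|\le1$. By (ii), this frequency occurs only once, so
\begin{equation}
\overline{|\mathcal A|^2}\ \ge\ |a_pb_p|^2\,g_k(M_p)^2\,e^{-1/2\Delta E^2}\ \ge\ C'E^{2(d-2)} .
\end{equation}
Completing the square gives $\nu(\epsilon)\le e^{\tau^2\Delta E^2-\tau(\epsilon-E)}$ for any $\tau$. Taking $\tau=1/E$ and using (i), we get $Z_A=O(E^{m_A})$ and $Z_B=O(E^{m_B})$. This proves \eqref{bound}.

Since $S(E)$ grows as a positive power of $E$, \eqref{old} cannot hold at high energy under these conditions. The argument does not determine $C$, or the energy at which \eqref{old} fails. For that we turn to the wormhole.

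\section{Wormholes with a moving black hole}\label{sec:wh}

\subsection{The problem with the spherical solution}

The geometry of \cite{BCM} computes an overlap in the bulk Hilbert space of a two sided black hole,
\begin{equation}\label{overlap}
\overline{|\mathcal A|^2}={}_b\langle\Psi_{BB^\dagger}|\,W_RW_L^\dagger\,|\Psi_{AA^\dagger}\rangle_b .
\end{equation}
The state $|\Psi_{AA^\dagger}\rangle_b$ is prepared by the boundary condition $|A\rangle\langle A|$, and the subscripts $L,R$ refer to the two boundaries. In \cite{BCM} it is argued that only the Hartle--Hawking state survives at large $t$.

Now put energy $N$ into the center of mass mode on each side. The black hole has mass $E-N$, so the contribution gains a factor $e^{\beta N}$. The evolution of this mode produces only phases, and these cancel between the two sides. No amount of Lorentzian time suppresses these states, so we must keep them.

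\subsection{The late time wormhole and its normalization}\label{sec:late}

Let $f(M,R)$ be an operator on the representation $(M,R)$ that depends smoothly on $M$. Let $\hat f=\bigoplus_pf(M_p,R_p)$, which is a function of the conformal generators. Inserting $\hat f$ on a boundary segment prepares a bulk state $|f\rangle_b$. It is a superposition of eternal black holes, with independent conformal transformations applied at the two boundaries. The choice $\hat f=e^{-\beta H/2}$ gives the Hartle--Hawking state. We call the span of these states $\mathcal H_0$.

We can find the component of $|\Psi_{AA^\dagger}\rangle_b$ in $\mathcal H_0$ by cutting and gluing, as in \cite{Saad,Stanford,CIV}. For states of fixed energy and spin see also \cite{CH}. Each of the two overlaps we need has a single boundary, so it is given by \eqref{dens}:
\begin{align}
{}_b\langle f|f'\rangle_b&=\operatorname{Tr}\hat f^\dagger\hat f'=\sum_R\int dM\,\rho_R\,\tr f^\dagger f',\\
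{}_b\langle f|\Psi_{AA^\dagger}\rangle_b&=\langle A|\hat f^\dagger|A\rangle=\sum_R\int dM\,\tr f^\dagger\sigma_A .
\end{align}
Here $\tr$ is the trace over one multiplet. Comparing the two lines, the orthogonal projection of $|\Psi_{AA^\dagger}\rangle_b$ onto $\mathcal H_0$ is the state with $f=\sigma_A/\rho_R$.

The evolution in \eqref{overlap} acts as $f\to WfW^\dagger$. Both it and its adjoint preserve $\mathcal H_0$. So \eqref{overlap} is the sum of a term from $\mathcal H_0$ and a term from its orthogonal complement, with no cross terms.

We now make our assumption: \emph{for invariant masses at which a stable black hole dominates the entropy, the term from the complement decays at late times}. In other words, the shells collapse, and everything not protected by conformal symmetry eventually relaxes. We take the shells to be neutral under any gauge symmetry, with $\rho_R$ counting neutral primaries. We also take $B$ not to be the CRT image of $A$, which would allow a second wormhole. Then
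\begin{equation}\label{master}
\overline{|\mathcal A|^2}=\sum_R\int\frac{dM}{\rho_R(M)}\,\tr\!\big[\sigma_B\,W\sigma_AW^\dagger\big].
\end{equation}
There is no undetermined constant. All loop corrections are contained in the one boundary quantities $\rho_R$, $\sigma_A$ and $\sigma_B$.

For conformal shells $\sigma_A=s_A(M)\kket M\bbra M$, and \eqref{master} becomes
\begin{equation}\label{F}
\overline{|\mathcal A(t)|^2}=\int dM\,F(M)\,|\mathcal G_M(t)|^2,\qquad F=\frac{s_As_B}{\rho}.
\end{equation}
This is periodic in $t$. Averaging over a period and setting $\epsilon=M+2k$ gives
\begin{equation}
\overline{|\mathcal A|^2}=\int d\epsilon\,\nu(\epsilon)^2\sum_kF(\epsilon-2k)\,g_k(\epsilon-2k)^2 .
\end{equation}
For a narrow window, $\Delta E\ll1/\beta,\,1/\tau_A,\,1/\tau_B$, we can set $\epsilon=E$ in the sum. We have $\int\nu^2=\sqrt{2\pi}\,\Delta E$ and $Z_A=2\sqrt\pi\,\Delta E\,q_A(E)$. Using \eqref{w}, we obtain \eqref{main}.

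\subsection{The dominant saddle}

Since $g_k$ is a power, the sum in \eqref{main} is governed by $F$, whose slope is
\begin{equation}\label{tautot}
\tau_{\rm tot}(M)\equiv\partial_M\log F=\tau_A+\tau_B-\beta .
\end{equation}
This quantity has a geometric meaning. If we insert Euclidean times $\tau_L$ and $\tau_R$ between $A$ and $B$ on the two boundaries, the integrand of \eqref{F} acquires a factor $e^{-(\tau_L+\tau_R)M}$. A saddle at mass $M$ then requires $\tau_L+\tau_R=\tau_{\rm tot}(M)$. So $\tau_{\rm tot}$ is the total Euclidean time in the spherical wormhole. For very light shells it approaches $-\beta$, in agreement with \cite{BCM}.

For $k\ll E$, the $k$th term of \eqref{main} divided by the $k=0$ term is
\begin{equation}
\Big(\frac{(d/2)_k}{k!}\Big)^2e^{-2k\tau_{\rm tot}(E)} .
\end{equation}
Thus \emph{the spherical wormhole is stable against center of mass motion when its Euclidean time is positive, and unstable when it is negative}. This criterion does not use \eqref{two}, so it includes the backreaction of the shells.

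Suppose that $\tau_{\rm tot}$ changes sign once, at a mass $M_*$, and is positive below it. We will check this in the next subsection. For $E<M_*$ the sum converges near $k=0$. From \eqref{w} we have $w_A(0)=(1-e^{-2\tau_A})^{d/2}$, so
\begin{equation}\label{below}
\mathcal P=\frac{\big[(1-e^{-2\tau_A})(1-e^{-2\tau_B})\big]^{d/2}}{\sqrt{8\pi}\,\Delta E\,\rho(E)}\;
{}_2F_1\!\Big(\frac d2,\frac d2;1;e^{-2\tau_{\rm tot}}\Big).
\end{equation}
This is \eqref{old} with its prefactor. The hypergeometric series diverges when $\tau_{\rm tot}\le0$.

For $E>M_*$ the sum is peaked at $M=M_*$. Replacing $\sum_k$ by $\frac12\int dM$ and doing the Gaussian integral gives
\begin{equation}\label{above}
\mathcal P=\frac{1}{4\,\Delta E\,\sqrt{|\tau_{\rm tot}'(M_*)|}}\;\frac{w_A(k_*)\,w_B(k_*)}{\rho(M_*)},\qquad k_*=\frac{E-M_*}{2}.
\end{equation}
Both formulas hold for $|E-M_*|\gg|\tau'_{\rm tot}|^{-1/2}$. The sum \eqref{main} interpolates between them.

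The geometry behind \eqref{above} can be described as follows. Start from the spherical wormhole of mass $M_*$, for which we can take $\tau_L=\tau_R=0$. Choose $t\in\pi\mathbb Z$. Evolution by $\pi$ only reverses the sign of $P_a-K_a$, so both shells are invariant under the same $SO(d,1)$. A boost on either boundary therefore maps the solution to another solution with the same operator insertions. It changes the energy from $M_*$ to $\gamma M_*$, and the filter selects $\gamma=E/M_*$.

The dominant wormhole thus contains a black hole of fixed mass, which moves faster as we raise $E$. It has no negative Euclidean time on its boundaries. The violation of the allowability criterion \cite{KS,Witten} noted in \cite{BCM} came from that negative time, and it is absent here.

\subsection{The answer for light shells}

Take $m_A\sim m_B\sim m$, and let $G\to0$ with $Gm$ fixed and small. A black hole with horizon radius $r_h$ has
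\begin{equation}
\beta M=(d-1)\,\frac{1+r_h^2}{d-2+d\,r_h^2}\;S,\qquad S\propto\frac{r_h^{d-1}}{G},
\end{equation}
and this increases with $r_h$ for $d\ge3$. By \eqref{tauA}, $M\tau_A$ and $M\tau_B$ decrease with $M$. So $\tau_{\rm tot}$ has a single zero, as we supposed.

At this zero the horizon radius obeys $r_*^{d-1}\sim Gm$, and $M_*\sim m/r_*\gg m$. The black hole is small in AdS units but large in Planck units. Up to relative corrections of order $r_*^2$,
\begin{equation}
\beta(M_*)M_*=m_A+m_B,\qquad S_*\equiv S(M_*)=(d-2)(n_A+n_B).
\end{equation}
Inserting \eqref{logw} into \eqref{below} and \eqref{above} gives \eqref{exponent}. If the black hole of mass $E$ is also small, then $S\propto M^{(d-1)/(d-2)}$, and the second branch reads
\begin{equation}
\mathcal P\sim\Big(\frac{S_*}{e\,S(E)}\Big)^{S_*},\qquad S(E)>S_* .
\end{equation}
The entropy in the exponent of \eqref{old} has been replaced by its logarithm.

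We still need to control the multiplets that are too light to be black holes, where \eqref{master} does not apply. Let $\Pi$ project onto $M\le M_1$. Unitarity gives, at every time,
\begin{equation}
\frac{|\langle B|W\Pi|A\rangle|^2}{Z_AZ_B}\le\frac{\langle A|\nu\Pi|A\rangle}{Z_A}\,\frac{\langle B|\nu\Pi|B\rangle}{Z_B}\lesssim\Big(\frac{M_1}{E}\Big)^{m_A+m_B}.
\end{equation}
The last step holds to the accuracy of \eqref{logw}. It follows from
\[
\sum_{M_p\le M_1}|a_p|^2\le e^{\tau M_1}\langle A|e^{-\tau H}|A\rangle ,
\]
evaluated with \eqref{two} at $\tau=m_A/M_1$, and the same inequality for $B$.

For $E>M_*$ choose $M_1=M_*/e$. The bound is then smaller than \eqref{above} by the factor
\begin{equation}
e^{S_*-m_A-m_B}=e^{-(n_A+n_B)} .
\end{equation}
For $E<M_*$ the choice $M_1=E/e$ works in the same way. So the answer comes from semiclassical black holes. It does not depend on how strongly the lighter multiplets violate the charge.

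\subsection{Shells of point particles}

The shells of \cite{BCM} consist of $n$ operators of dimension $\Delta=m/n$, placed uniformly on the sphere. They do not obey \eqref{inv}, but we can still bound $\mathcal P$ from below. Let $A$ and $B$ differ only in flavor, so that $\sigma_A=\sigma_B=\sigma$.

The average over $t$ in \eqref{master} keeps only the blocks $\sigma_N$ that are diagonal in the level. If $D_N$ is the dimension of level $N$, then $\tr\sigma_N^2\ge(\tr\sigma_N)^2/D_N$. Restrict the sum and integral to any set $X$ of labels $(M,R,N)$, and apply Cauchy--Schwarz:
\begin{equation}\label{CS}
\mathcal P\ \ge\ \frac1{Z_A^2}\sum_X\frac{(\nu\tr\sigma_N)^2}{\rho_RD_N}
\ \ge\ \frac{\big(\sum_X\nu\tr\sigma_N/Z_A\big)^2}{\sum_X\rho_RD_N}
=\frac{\operatorname{Prob}(X)^2}{\text{number of states in }X}.
\end{equation}
Take $X$ to consist of the black hole multiplets with $M\simeq E/\gamma$, at levels $N\le E$. It contains $e^{S(E/\gamma)}$ states, up to powers.

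We compute $\operatorname{Prob}(X)$ to exponential accuracy, in the same light shell approximation as \cite{BCM}. Each operator has the two point function $\tau^{-2\Delta}$, so its energy $\omega$ is distributed as $\omega^{2\Delta-1}d\omega$. Fix the total energy and consider a profile $\omega=(E/n)\,u(\hat x)$, with $\int d\hat x\,u=1$. Its probability is
\begin{equation}\label{profile}
\exp\Big(2m\int d\hat x\,\log u\Big).
\end{equation}
This is the shell action $2m\log r_t$ of \cite{BCM}, with the turning point $r_t$ now depending on the angle.

The energy density has weight $d$ under the conformal group of the sphere. A spherical null shell of mass $E/\gamma$, boosted with velocity $v$, therefore has energy $E$ and the profile
\begin{equation}
u=\gamma^{-1}\lambda^{-d},\qquad \lambda=\gamma(1-v\cos\theta),\qquad \gamma=(1-v^2)^{-1/2}.
\end{equation}
Since $\int d\hat x\,\lambda=\gamma$, Jensen's inequality gives $\int d\hat x\,\log u\ge-(d+1)\log\gamma$. Combining this with \eqref{CS} and \eqref{profile},
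\begin{equation}\label{dust}
\log\mathcal P\ \gtrsim\ -S(E/\gamma)-4(d+1)\,m\log\gamma .
\end{equation}
The approximation is valid for any fixed $\gamma$ when $1\ll m\ll S(E)$. In this regime every fixed $\gamma>1$ improves on \eqref{old}. Taking $m/S(E)\to0$ and then $\gamma\to\infty$, and using $\mathcal P\le1$, we find
\begin{equation}
\frac{\log\mathcal P}{S(E)}\longrightarrow0 ,
\end{equation}
whereas \eqref{old} would give $-1$.

\subsection{Fixed invariant mass and higher partial waves}

The estimate $e^{-S}$ does apply to a different observable. Project $|A\rangle$ and $|B\rangle$ onto primary states, in one component of one representation $R$. For example, we can start from two particle states in the partial wave $j$. Then $\sigma_A$ and $\sigma_B$ are both proportional to the same rank one projector at level zero. The integrals are those of section \ref{sec:late}, with only one term in the sum, and \eqref{master} gives
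\begin{equation}\label{spin}
\mathcal P_R=\frac{1}{\sqrt{8\pi}\,\Delta E\;\rho_R(E)}\sim e^{-S(E,R)} .
\end{equation}
Here $S(E,R)$ is the Kerr--AdS entropy, in the range where that black hole is stable.

The details of the two states cancel against their norms. We therefore do not need the explicit geometry of a rotating shell, which was the obstacle mentioned in \cite{BCM}. The exponent agrees with the ansatz of \cite{GS}.

\subsection{A check on the boundary}

Consider a single theory in which no two scalar dimensions differ by an even integer. The infinite time average of \eqref{exact} is exactly
\begin{equation}
\overline{|\mathcal A|^2}=\sum_p|a_p|^2|b_p|^2\sum_kg_k(M_p)^2\,\nu(M_p+2k)^2 .
\end{equation}
The local means of $|a_p|^2$ and $|b_p|^2$ are $s_A/\rho$ and $s_B/\rho$. If their fluctuations are uncorrelated, we recover \eqref{main}, including the prefactor.

The wormhole thus describes random overlaps with primaries, as it does in three dimensions \cite{CCHM}. The overlaps with descendants are then fixed by symmetry. The estimate \eqref{old} amounts to treating all $e^{S(E)}$ states of energy $E$ as equally random. The descendants of light primaries are a tiny fraction of these states, but each of them has a much larger overlap with the shells.

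\section{Discussion}\label{sec:disc}

We found that the late time probability at fixed energy is given by \eqref{main}. For conformal shells it agrees with $e^{-S(E)}$ while the spherical wormhole has positive Euclidean time. Beyond that point the mass of the black hole stops growing, and the probability falls as a power of $E$.

The mechanism is the one that \cite{BCM} identified for a neutral particle left outside the black hole. The difference is that a particle eventually falls in, while the center of mass mode lasts forever. Descendants also serve to store conserved charges in the revolving black holes of \cite{Grey}. Other wormholes in global AdS that rely on quasinormal decay to offset negative Euclidean evolution should be checked for the same effect.

In flat space one fixes the Mandelstam variable $s$, which corresponds to $M^2$ rather than $E^2$. The relevant AdS observable is then \eqref{spin}, and the instability found here does not affect it. We have not derived the flat space amplitude, in which the black hole evaporates.

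We have also not proved the relaxation assumption, or shown that the full bulk metric can be made allowable. The assumption is false in AdS$_3$, where all the Virasoro descendants are undamped. That case requires repeating the analysis with Virasoro multiplets.

\appendix

\section{Invariant states in a multiplet}\label{app:ish}

Let $\psi_N$ be the level $N$ component of a solution of \eqref{inv} in an irreducible unitary multiplet. The conditions are
\begin{equation}
J_{ab}\psi_N=0,\qquad K_a\psi_{N+1}=P_a\psi_{N-1},\qquad\psi_{-1}=0 .
\end{equation}
No nonzero descendant is annihilated by all the $K_a$. So the odd components vanish, and $\psi_0$ determines the even ones. Since $\psi_0$ is rotation invariant, the primary must be a scalar, which we call $|M\rangle$.

On a rotation invariant state of energy $\epsilon$, the conformal algebra gives $[K_a,P^2]=(4\epsilon+4-2d)P_a$ and $\sum_a[K_a,P_a]=2d\epsilon$. Therefore
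\begin{align}
K_a(P^2)^k|M\rangle&=4k\,(M+k-\tfrac d2)\,P_a(P^2)^{k-1}|M\rangle,\\
K^2(P^2)^k|M\rangle&=16k\,(M+k-\tfrac d2)(M+k-1)(k-1+\tfrac d2)\,(P^2)^{k-1}|M\rangle .
\end{align}
The first equation shows that the solution is
\begin{equation}
\psi_{2k}=\frac{(P^2)^k|M\rangle}{4^k\,k!\,(M-d/2+1)_k}.
\end{equation}
The second gives
\begin{equation}
\big\|(P^2)^k|M\rangle\big\|^2=16^k\,k!\,(M-d/2+1)_k\,(M)_k\,(d/2)_k .
\end{equation}
Hence $\|\psi_{2k}\|^2=g_k(M)$, as stated in \eqref{g}.

\section{The invariant mass distribution of the shell}\label{app:free}

The function
\[
G_M(\tau)=e^{-M\tau}\,{}_2F_1\big(M,\,d/2;\,M-d/2+1;\,e^{-2\tau}\big)
\]
is the AdS propagator at geodesic distance $\tau$. It obeys $\mathcal C\,G_M=M(M-d)\,G_M$, with $\mathcal C=\partial_\tau^2+d\coth\tau\,\partial_\tau$.

We want the coefficients in
\begin{equation}
h_m\equiv(2\sinh\tau)^{-m}=\sum_{l\ge0}c^{(m)}_l\,G_{m+2l},\qquad c_0^{(m)}=1 .
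\end{equation}
Similar expansions of products of propagators appear in \cite{FK}. Direct differentiation gives
\begin{equation}
\big[\mathcal C-m(m-d)\big]h_m=4m(m+1-d)\,h_{m+2}.
\end{equation}
Comparing the coefficients of $G_{m+2l}$, we get
\begin{equation}
l\,(m+l-d/2)\,c_l^{(m)}=m(m+1-d)\,c_{l-1}^{(m+2)},
\end{equation}
whose solution is
\begin{equation}
c_l^{(m)}=\frac{4^l\,(m/2)_l\,\big((m+1-d)/2\big)_l}{l!\,(m+l-d/2)_l}.
\end{equation}
The masses $M=m+2l$ are spaced by two, so the smoothed density is $s_A=c_l^{(m)}/2$. Explicitly,
\begin{equation}\label{sA}
s_A(M)=\frac{2^{M-m-1}\,\Gamma\big(\frac M2\big)\,\Gamma\big(\frac{M+1-d}2\big)\,\Gamma\big(\frac{M+m-d}2\big)}
{\Gamma\big(\frac m2\big)\,\Gamma\big(\frac{m+1-d}2\big)\,\Gamma\big(\frac{M-m}2+1\big)\,\Gamma\big(M-\frac d2\big)} .
\end{equation}
Expanding $h_m$ in exponentials gives, in the same way,
\begin{equation}\label{qA}
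q_A(E)=\frac{\Gamma\big(\frac{E+m}2\big)}{2\,\Gamma(m)\,\Gamma\big(\frac{E-m}2+1\big)} .
\end{equation}
Together with \eqref{g}, these determine $w_A(k)$ in closed form, up to the interaction correction in \eqref{two}.

Applying Stirling's formula to \eqref{sA} or \eqref{qA} gives the logarithmic derivative $\frac12\log\frac{M+m}{M-m}$, which is \eqref{tauA}. Integrating it from $M$ to $E$ gives \eqref{logw}.

\end{document}
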